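# Selection rules for $J^{PC}$ exotic hybrid meson decay in large-$N_c$: necessary and sufficient conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The large-$N_c$ suppression of $\{1,3,5\ldots\}^{-+}$ hybrid decay to two $J=0$ mesons of equal $J^{PC}$ holds when the mesons belong to one nonet, and is shown to fail otherwise. This corrects and completes a theorem of Page, which asserted the suppression for all such pairs. For a ground state and an excited pseudoscalar with non-proportional distribution amplitudes, and for *each* odd $J$, infinitely many $J^{-+}$ hybrids have unsuppressed partial widths. These obey $\sum_H m_H^{3+\epsilon}\Gamma_H=\infty$ for every $\epsilon>0$. In the chiral limit infinitely many excited nonets satisfy the condition. For any two $J=0$ nonets of equal $J^{PC}$ and unequal mass that couple to some meson with spin, crossing and Regge behaviour force unsuppressed couplings to hybrids of unbounded spin. Decay to $\eta\pi$, $\eta'\pi$ and $\eta'\eta$ remains sub-leading, but the rule does not extend to channels such as $\eta(1295)\pi$ and $\pi(1300)\pi$.

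## 1 Introduction

A quark and an antiquark alone cannot form a state in the series $J^{PC}=\{1,3,5\ldots\}^{-+}$ or $\{0,2,4\ldots\}^{+-}$. In QCD with a large number of colours $N_c$, these quantum numbers are carried by hybrid mesons. Their two-body decay amplitudes are generically ${\cal O}(1/\sqrt{N_c})$, like those of conventional mesons [2, 3]. Any further suppression offers a test of whether an observed exotic is a hybrid, so it matters exactly which channels are suppressed.

The connected amplitude for $1^{-+}\to\eta\pi$ vanishes by a symmetrization argument [4, 5], which has a counterpart for QCD Green's functions [6]. Models suggested that different radial excitations in the final state break this rule [5]. Page [1] later concluded that they do not in large-$N_c$. His main result is that a neutral $\{1,3,5\ldots\}^{-+}$ hybrid couples at ${\cal O}(N_c^{-3/2})$ to *any* two neutral $J=0$ mesons of equal $J^{PC}$. More recently, Song, Teryaev and Yoshida [8] found a P-wave $\pi\eta$ form factor at large momentum transfer when the two distribution amplitudes differ. They did not consider large-$N_c$ or derive hybrid couplings.

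This paper determines the range of validity of the rule. Section 2 calculates the coupling of an exotic current of any spin to two pseudoscalars. Section 3 turns this into a lower bound on hybrid widths, and treats general $J=0$ mesons by an independent argument. Section 4 locates the gap in Ref. [1] and gives the experimental consequences.

The usual large-$N_c$ framework [2, 3] is assumed. There are finitely many mesons below any mass, leading-order amplitudes have only one-meson poles, and form factors obey dispersion relations with finitely many subtractions. The first two results also use collinear factorization [9]. The third uses instead two Regge bounds stated in Section 3. Quark masses are equal unless noted. A *nonet* is a degenerate flavour multiplet of conventional or hybrid mesons at $N_c=\infty$, and its $C$ is that of its neutral members.

## 2 Coupling of currents to particles

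Let $a$ and $b$ be $0^{-+}$ nonets, with flavours $u\bar s$ and $d\bar s$ chosen so that one ordering around the quark loop contributes. For $J\ge1$ and $n^2=0$, consider the twist-two operator of spin $J+1$,

$$O_J=\bar d\,\gamma\!\cdot\! n\,\big(\tfrac i2\, n\!\cdot\!\overleftrightarrow D\big)^J u,\qquad \langle b(p')|O_J|a(p)\rangle=\sum_{k=0}^{J+1}A_k(q^2)\,(n\cdot P)^{J+1-k}(n\cdot q)^k, \tag{1}$$

where $P=(p+p')/2$ and $q=p'-p$. Let $K_J$ be the divergence of the corresponding symmetric traceless tensor, with its remaining $J$ indices contracted with $n$.

For $n\cdot q=0$, the vector $n$ is a spin-one polarization in the rest frame of $q$. Hence $K_J$ creates only states of spin $J$, parity $(-1)^J$ and $C=(-1)^{J+1}$, all of which are exotic. For $J=1$ it is the hybrid current $\bar d\,gG^{\mu\nu}\gamma_\nu u$. The use of twist-two operators for $1^{-+}$ hybrids follows Ref. [7].

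The divergence is obtained by applying $q\cdot\partial/\partial n$ to Eq. 1. Trace terms do not contribute at $n\cdot q=0$, so that

$$\langle b|K_J|a\rangle=(n\cdot P)^JF_J(q^2),\qquad F_J=q^2A_1+\tfrac12(J+1)(m_b^2-m_a^2)A_0 . \tag{2}$$

The usual counting of $F_J$ is ${\cal O}(1)$. According to Ref. [1] it should be ${\cal O}(1/N_c)$ for odd $J$.

At large $Q^2=-q^2$, $F_J$ is determined by the leading-twist distribution amplitudes

$$\phi(x,\mu)=6x\bar x\sum_{k\ {\rm even}}\phi_k(\mu)\,C_k^{3/2}(2x-1),\qquad \bar x=1-x,$$

where $\phi_0=f$ is the decay constant. Their evolution is linear, and a coefficient $\phi_k$ feeds only those of higher index. The lowest non-zero coefficient therefore scales as $\alpha_s(\mu)^{\gamma_k}$ and dominates as $\mu\to\infty$ [9]. At large $N_c$,

$$\gamma_k=\tfrac{3}{22}\,(2h_k+2h_{k+2}-3),\qquad h_k=\sum_{i=1}^k\frac1i . \tag{3}$$

By charge conjugation, $O_J$ mixes only with operators containing two or more total derivatives. These do not affect $A_0$ or $A_1$, so $F_J$ renormalizes multiplicatively with exponent $\gamma_J$.

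Appendix A.1 shows that, up to power corrections,

$$F_J(-Q^2)=Z_J\,\frac{\pi C_F\alpha_s(Q)}{N_c}\int_0^1\! dx\,dy\;\phi_a(x,Q)\,\phi_b(y,Q)\left[\frac{\kappa_J(x,y)}{\bar x\bar y}+{\cal O}(\alpha_s)\right], \tag{4}$$

$$\kappa_J=x^J-y^J+J(\bar y\,y^{J-1}-\bar x\,x^{J-1})+(\bar y\,\partial_y-\bar x\,\partial_x)\frac{x^J-y^J}{x-y}. \tag{5}$$

Here $Z_J\propto\alpha_s(Q)^{-\gamma_J}$ evolves the current from the scale $Q$ to a fixed scale.

The kernel in Eq. 4 is antisymmetric in $x$ and $y$ to all orders. Indeed, hermiticity and time reversal multiply $A_k$ by $(-1)^k$ when the initial and final states are interchanged. This applies in particular to the collinear quark-antiquark states that define the kernel.

Now suppose that

$$f_a\ne0,\qquad \psi\equiv\phi_b-\frac{f_b}{f_a}\,\phi_a\ne0 . \tag{6}$$

The first condition holds for the ground state. The second says that the distribution amplitudes are not proportional. In the chiral limit it holds for infinitely many excited nonets $b$ (Appendix A.4).

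By antisymmetry, $\phi_b$ can be replaced by $\psi$ in Eq. 4. Let $\ell\ge2$ be the lowest index with $\psi_\ell\neq0$. As $Q\to\infty$,

$$\phi_a\to6f_a\,x\bar x,\qquad \psi\to6\psi_\ell(Q)\,y\bar y\,C_\ell^{3/2}(2y-1).$$

The leading term in Eq. 4 then has the coefficient and exponent

$$B_{J\ell}=\int_0^1\!dx\,dy\;xy\,C_\ell^{3/2}(2y-1)\,\kappa_J(x,y),\qquad \delta=1+\gamma_\ell-\gamma_J . \tag{7}$$

Neither can vanish accidentally. For all $J\ge1$ and $\ell\geq2$, $B_{J\ell}<0$ (the *first preliminary*, Appendix A.2) and $\delta\ne0$ (the *second preliminary*, Appendix A.3). This gives the *first result*:

$$F_J(-Q^2)\simeq\frac{36\pi C_F}{N_c}\,B_{J\ell}\,Z_J\,\alpha_s(Q)\,f_a\,\psi_\ell(Q)\simeq c\,(\ln Q^2)^{-\delta},\qquad c\ne0,\quad\delta\ne0 . \tag{8}$$

It holds for every $J\geq1$ and every pair of $0^{-+}$ nonets obeying Eq. 6. Since $C_F\alpha_s={\cal O}(1)$ and $f_a\psi_\ell={\cal O}(N_c)$, the constant $c$ is ${\cal O}(1)$. The coupling of the exotic current thus has its usual counting.

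## 3 Coupling of particles to particles

At leading order all three mesons in a decay attach to one quark loop. With flavour matrices $t_H,t_a,t_b$,

$$\langle ab|T|H\rangle=\frac{1}{\sqrt{N_c}}\Big[{\rm Tr}(t_H^\dagger t_at_b)\,{\cal A}_H(a,b)+{\rm Tr}(t_H^\dagger t_bt_a)\,{\cal A}_H(b,a)\Big]+{\cal O}(N_c^{-3/2}). \tag{9}$$

The arguments $a,b$ include momenta and spins. Charge conjugation reverses the loop, so ${\cal A}_H(b,a)=C_HC_aC_b\,{\cal A}_H(a,b)$.

If both mesons belong to one nonet, of any spin, this relation exchanges their momenta and spins. In a state of orbital angular momentum $L$ and total spin $S$ the exchange gives $(-1)^{L+S}$, while parity gives $P_H=(-1)^L$. Hence

$$\langle ab|T|H\rangle={\cal O}(N_c^{-3/2})\quad\text{for one nonet, unless }(-1)^S=C_HP_H . \tag{10}$$

For $J=0$ mesons $S=0$, and both exotic series are suppressed. For flavour-diagonal states the quark masses may differ, since the loop then carries a single flavour. Equation 10 is the symmetrization argument of Refs. [4, 5] applied to the leading amplitude. What remains is its converse.

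For $J=0$ mesons of equal $J^{PC}$, write ${\cal A}_H(a,b)=g_H\,\varepsilon_{\mu_1\ldots\mu_J}P^{\mu_1}\cdots P^{\mu_J}$, where $2P$ is their relative momentum. Also write $\langle0|K_J|H\rangle=\sqrt{N_c}\,f_H\,\varepsilon_{\mu_1\ldots\mu_J}n^{\mu_1}\cdots n^{\mu_J}$. The leading-order form factor of Section 2 is then

$$F_J(q^2)=\text{polynomial}+\sum_H\frac{f_Hg_H}{m_H^2-q^2}\Big(\frac{q^2}{m_H^2}\Big)^{j} \tag{11}$$

for some $j$. The sum runs over the exotic hybrids of spin $J$.

Suppose that $\sum_H|f_Hg_H|\,m_H^{\epsilon-2}$ converged for some $0<\epsilon<2$. The subtractions in Eq. 11 could then be undone. Since $m^2+Q^2\ge m^{2-\epsilon}Q^{\epsilon}$, $F_J(-Q^2)$ would be a polynomial plus ${\cal O}(Q^{-\epsilon})$. No such function behaves as in Eq. 8, so the sum diverges for every $\epsilon>0$.

The current $K_J$ has dimension $J+4$. At short Euclidean time $t_E$, its two-point function at zero three-momentum, $\sum_Hf_H^2e^{-m_Ht_E}/2m_H$, is therefore bounded by $t_E^{-2J-5}$ times a power of $|\ln t_E|$. It follows that $\sum_{m_H<M}f_H^2$ is bounded by $M^{2J+6}$ times a power of $\ln M$. In the Cauchy-Schwarz inequality

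$$\Big(\sum_H|f_Hg_H|\,m_H^{\epsilon-2}\Big)^2\le\sum_H\frac{f_H^2}{m_H^{2J+6+\epsilon}}\;\sum_Hg_H^2\,m_H^{2J+2+3\epsilon}, \tag{12}$$

the first sum on the right is thus finite, and the second must diverge.

Only finitely many hybrids lie below the $ab$ threshold. For the others, $\Gamma_H\equiv\lim N_c\,\Gamma(H\to ab)$ is a $J$-dependent constant times $g_H^2k^{2J+1}/m_H^2$. The decay momentum $k$ approaches $m_H/2$ at large mass. This yields the *second result*:

$$\sum_{H\ \text{of spin }J}m_H^{3+\epsilon}\,\Gamma_H=\infty\qquad\text{for every }\epsilon>0 . \tag{13}$$

It holds for any pair obeying Eq. 6, separately for each of $1^{-+},3^{-+},\ldots$ and $2^{+-},4^{+-},\ldots$. For each of these quantum numbers, infinitely many hybrids decay to $ab$ with width of order $1/N_c$, where Ref. [1] predicts $1/N_c^3$ for odd $J$.

Scalars, and states with vanishing leading-twist amplitudes, need a different argument. Let $a,b$ be any $J=0$ nonets of equal $J^{PC}$. At order $1/N_c$, the process $ab\to ab$ is described by two flavour-ordered amplitudes:

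- $U(s,t)$, for the ordering $abba$, has poles in $s$ and $t$ only.
- $V(s,u)=V(u,s)$, for the ordering $abab$, has poles in $s$ and $u$ only.

The poles are simple, with polynomial residues. Assume, for some $\alpha<1$:

**(R1)** With $t$ or $u$ fixed in a complex neighbourhood of zero, $U$ and $V$ are uniformly ${\cal O}(|s|^\alpha)$ on a sequence of expanding circles that pass between the poles. If the fixed invariant is that of the channel without poles, the right halves of the circles suffice. The bound on $U$ at fixed $t$ also holds with $s$ and $t$ interchanged.

**(R2)** With the invariant of the channel without poles fixed at any complex value, the same bound holds at large imaginary $s$, locally uniformly in that invariant.

(R1) is the standard statement that meson Regge intercepts lie below one [12]. (R2) expresses the absence of Regge exchange in a channel without mesons. In the Veneziano amplitude the fall-off in that direction is exponential.

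The *third result*, proved in Appendix B, is that if $m_a\ne m_b$ and some meson with $J\ge1$ couples to $ab$ at leading order, then

$$g_H\ne0\quad\text{for }\{1,3,5\ldots\}^{-+}\text{ hybrids of arbitrarily large spin}. \tag{14}$$

The same holds for the series $\{0,2,4\ldots\}^{+-}$. All but finitely many of these hybrids lie above threshold, and so have widths to $ab$ of order $1/N_c$.

The mechanism is that, for unequal masses, reversing the scattering angle does not simply exchange $t$ and $u$. Without exotic poles the mismatch would produce multiple poles in the crossed channel. Related kinematics underlie the daughter trajectories of Freedman and Wang [11]. Here they force physical particles.

## 4 Remarks

Equations 10 and 14 give the sharp form of the rule. Consider two $J=0$ mesons of equal $J^{PC}$ in an OZI allowed flavour channel. *The decays of all $\{1,3,5\ldots\}^{-+}$ hybrids to them are sub-leading if and only if they belong to the same nonet.* The "only if" assumes (R1) and (R2). It leaves aside two degenerate cases: distinct nonets of exactly equal mass, and pairs to which no meson with spin couples at leading order. For pairs obeying Eq. 6, Eq. 13 shows failure at every odd spin with neither the Regge bounds nor these exceptions.

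The gap in Ref. [1] lies in its Appendix B. A Green's function is evaluated there for several pairs of currents $B,C$, and the resulting matrix is inverted, assuming that its determinant can be made ${\cal O}(1)$. But $B$ and $C$ must have the same structure for each flavour. In the OZI allowed case both mesons have the same flavour, and the leading overlap is

$$\langle0|B({\bf x},0)\,C(0)|a({\bf k})\,b(-{\bf k})\rangle\propto z_az_b\,\big(e^{i{\bf k}\cdot{\bf x}}+e^{-i{\bf k}\cdot{\bf x}}\big),$$

where $z_a,z_b$ are the couplings of the common structure to the mesons. This is even in $\bf k$ even when $a\ne b$. The columns belonging to odd partial waves therefore vanish at leading order for every admissible choice of currents, and those amplitudes are left undetermined.

The suppression of $\eta\pi$, $\eta'\pi$ and $\eta'\eta$ stands, for any $\eta$-$\eta'$ mixing angle. That of $a_0(980)\sigma$ and $f_0(980)\sigma$ stands if these scalars form one nonet.

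Now identify $\eta(1295)$ and $\pi(1300)$ with the $u,d$ members of an excited nonet. The flavour factor ${\rm Tr}(t_H^\dagger\{t_a,t_b\})$ is non-zero for $\pi_1\to\eta(1295)\pi$ and for $\eta_1\to\pi(1300)\pi$. There is evidence that this nonet meets the conditions of both converses. A bound-state calculation finds a non-zero distribution amplitude with vanishing integral in the chiral limit [13], and $\pi(1300)\to\rho\pi$ is observed [14]. A sizable $\eta(1295)\pi$ mode would therefore not count against the hybrid nature of an exotic resonance.

These results concern towers of states. They do not establish the size of the coupling of any one hybrid, such as $\pi_1(1600)$, which could be small for dynamical reasons.

## Appendix A: Supporting results

### A.1 Derivation of Eq. 4

The diagrams are those of the pion generalized parton distribution at large momentum transfer [10]. Neglect masses, so that $Q^2=2p\cdot p'$. The active quark goes from $xp$ to $yp'$. The spectator supplies a gluon of momentum $k=\bar xp-\bar yp'$, with $k^2=-\bar x\bar yQ^2$. Put

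$$\nu=n\cdot p,\qquad \nu'=n\cdot p',\qquad v_1=\tfrac12[\nu+(2y-1)\nu'],\qquad v_2=\tfrac12[\nu'+(2x-1)\nu].$$

The gluon is absorbed before the operator, after it, or in a covariant derivative. Writing $\hat n=\gamma\cdot n$, and similarly for other vectors, these three diagrams give

$$\Gamma^\sigma=-\hat n\,\frac{\hat l}{l^2}\,\gamma^\sigma v_1^J-\gamma^\sigma\frac{\hat l'}{l'^2}\,\hat n\,v_2^J+n^\sigma\hat n\,\frac{v_1^J-v_2^J}{v_1-v_2},$$

with $l=p-\bar yp'$ and $l'=p'-\bar xp$. Since $v_1-v_2=n\cdot k$, $k_\sigma\Gamma^\sigma$ vanishes between on-shell spinors, as gauge invariance requires.

Using $l^2=-\bar yQ^2$ and $l'^2=-\bar xQ^2$, the pseudoscalar projection is

$${\rm Tr}[\hat p'\,\Gamma^\sigma\hat p\,\gamma_\sigma]=8{\cal K}_J,\qquad {\cal K}_J=\nu'v_1^J+\nu\,v_2^J+\nu\nu'\,\frac{v_1^J-v_2^J}{v_1-v_2}.$$

The remaining factors are independent of $J$. They are fixed by the case $J=0$, which is the pion form factor [9]:

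$$\langle b|O_J|a\rangle=\frac{2\pi C_F\alpha_s}{N_cQ^2}\int_0^1\!dx\,dy\;\phi_a(x)\,\phi_b(y)\,\frac{{\cal K}_J}{\bar x\bar y}. \tag{15}$$

Set $n\cdot P=1$ and $n\cdot q=-2\xi$. Then $\nu=1+\xi$, $\nu'=1-\xi$, $v_1=y+\bar y\xi$ and $v_2=x-\bar x\xi$. The coefficient of $\xi$ in ${\cal K}_J$ is Eq. 5, and the coefficient of $\xi$ in Eq. 1 is $-2A_1$. The $A_0$ term in Eq. 2 is power suppressed, so Eq. 4 follows.

As a check, ${\cal K}_1=(1+x+y)+2(x-y)\xi+(x+y-3)\xi^2$. These are the three quark kernels in Eq. 31 of Ref. [8], after $y\to\bar y$.

### A.2 First preliminary

Define

$$\omega_m=(m+2)\int_0^1y^{m+1}C_\ell^{3/2}(2y-1)\,dy,\qquad r_{m,i}=\prod_{j=0}^{i-1}\frac{m-j}{m+2+j}.$$

Use $C_\ell^{3/2}=P'_{\ell+1}$ and $\int_0^1y^mP_i(2y-1)\,dy=r_{m,i}/(m+1)$. An integration by parts, followed by telescoping in $i$, gives

$$\omega_m=\frac{m+2}{2}\,(1-r_{m,\ell+1})=\sum_{i=0}^{\ell}(i+1)\,r_{m,i}\,\frac{m+2}{m+2+i}.$$

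Every term is non-negative and non-decreasing in the integer $m\ge0$. The $i=1$ term is $2m/(m+3)$. Hence $\omega_0=1$ and $\omega_m$ is strictly increasing.

The integral in Eq. 7 is $B_{J\ell}=\langle\kappa_J\rangle$, for the linear functional

$$\langle x^jy^k\rangle=\frac{\omega_k}{(j+2)(k+2)}.$$

Let $E_d=\sum_{j+k=d}(k-j)x^jy^k$, with $E_{-1}=E_0=0$. Acting on $(x^J-y^J)/(x-y)$, the operator $\partial_y-\partial_x$ gives $E_{J-2}$, and $y\partial_y-x\partial_x$ gives $E_{J-1}$. Therefore

$$\kappa_J=W_{J-1}-W_J,\qquad W_J=(J+1)(y^J-x^J)+E_{J-1}.$$

The first part of $\langle W_J\rangle$ is $(J+1)(\omega_J-1)/[2(J+2)]$, which is strictly increasing in $J$. For the second part, $\langle E_d\rangle=\sum_{j=0}^d(\omega_{d-j}-\omega_j)/(j+2)$, so that

$$\langle E_d\rangle-\langle E_{d-1}\rangle=\sum_{j=0}^{d-1}(\omega_{d-j}-\omega_{d-1-j})\Big(\frac1{j+2}-\frac1{d+2}\Big)\ge0 .$$

Thus $\langle W_J\rangle>\langle W_{J-1}\rangle$, and $B_{J\ell}<0$. For example, $B_{1\ell}=-1/6$ and $B_{32}=-61/168$.

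### A.3 Second preliminary

By Eq. 3, $\delta=0$ is equivalent to

$$(h_J-h_\ell)+(h_{J+2}-h_{\ell+2})=\tfrac{11}{3}.$$

This needs $J>\ell$. The left side is then less than $2\ln(J/\ell)$, which forces $J>6\ell$.

By Bertrand's postulate there is a prime $p$ with $J/2+1<p\le J+2$. It exceeds both $\ell+2$ and $3$. The term $1/p$ occurs once or twice on the left, and no other term has a denominator divisible by $p$. So $p$ divides the reduced denominator of the sum, which cannot equal $11/3$.

### A.4 Excited nonets that obey Eq. 6

Take the chiral limit, with $\langle\bar qq\rangle\ne0$. For $k=0,2$, let $O^5_k$ be the flavour non-singlet axial twist-two operator that measures $\int\phi(x)\,C_k^{3/2}(2x-1)\,dx$. Write its correlator with the pseudoscalar density as $(n\cdot q)^{k+1}\Pi_k(q^2)$. The poles of $\Pi_k$ are $0^{-+}$ mesons, with residues proportional to $\phi_k$.

Chiral symmetry forbids a perturbative contribution, so the operator product expansion starts with $\langle\bar qq\rangle/Q^2$. At tree level one quark field in $O_k^5$ carries zero momentum. The coefficient is therefore proportional to $C_k^{3/2}(\pm1)$, which is $1$ for $k=0$ and $6$ for $k=2$.

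The anomalous dimensions of the density and the condensate cancel, leaving that of $O_2^5$:

$$\Pi_2(-Q^2)\propto\frac{\langle\bar qq\rangle}{Q^2}\,(\ln Q^2)^{\gamma_2},\qquad\gamma_2=\tfrac{25}{44}.$$

A subtracted dispersion relation with finitely many poles is a rational function, so $\Pi_2$ has infinitely many poles. This is the type of argument used in Ref. [2] to show that the number of mesons is infinite.

Hence infinitely many nonets have $\phi_2\ne0$. Axial current conservation gives $f_bm_b^2=0$, so all the massive ones have $f_b=0$. With $a$ the ground state, they obey Eq. 6 with $\psi=\phi_b$ and $\ell=2$.

## Appendix B: Why crossing requires exotic poles

Put $\Sigma=m_a^2+m_b^2$ and $\Delta=m_a^2-m_b^2\ne0$. Then $s+t+u=2\Sigma$, and the centre-of-mass momentum obeys $4k^2=s-2\Sigma+\Delta^2/s$. All exchanged states have natural parity and are massive.

By Eq. 9 and charge conjugation, near $s=M^2$,

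$$U\simeq\sum_{m_H=M}\frac{R_H(t)}{M^2-s},\qquad V\simeq\sum_{m_H=M}\frac{C_HR_H(t)}{M^2-s},\qquad R_H(t)\propto g_H^2\,k^{2J}P_J\Big(1+\frac{t}{2k^2}\Big).$$

Here $H$ is any meson, and the omitted factor is positive. Thus $R_H$ has degree $J$, and its leading coefficient is a positive multiple of $g_H^2$. Reversing the scattering angle sends $t$ to $-4k^2-t=u-\Delta^2/s$, and multiplies $R_H$ by $(-1)^J$.

Define

$$D(s,\tau)=U(s,\tau)-V(s,\tau+\Delta^2/s),$$

$$Y(s,\tau)=V(s,2\Sigma-s-\tau)-U(s,2\Sigma-s-\tau-\Delta^2/s).$$

The state $H$ contributes $[1-C_H(-1)^J]R_H(\tau)$ to the pole of $D$, and $[C_H-(-1)^J]R_H(\tau)$ to that of $Y$. Its contribution to $D\pm Y$ is therefore

$$(1\pm C_H)\,[1\mp(-1)^J]\,R_H(\tau). \tag{16}$$

The upper sign selects $\{1,3,5\ldots\}^{-+}$, and the lower sign selects $\{0,2,4\ldots\}^{+-}$.

Suppose that the spins coupling to $ab$ in one of these series are at most $L$, and take the corresponding sign. It will be shown that only $J=0$ mesons then couple to $ab$.

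Fix $T>0$, and a large radius $\Lambda$ that is not a squared mass. For integers $r\ge1$, let

$$d_r(\tau)=\frac1{2\pi i}\oint_{|s|=\Lambda}\frac{D(s,\tau)}{s^{r+1}}\,ds,\qquad y_r(\tau)=\frac1{2\pi i}\int_{\cal C}\frac{Y(s,\tau)}{s^{r+1}}\,ds .$$

The contour $\cal C$ runs up the imaginary axis, with a detour along the right half of $|s|=\Lambda$.

For $|\tau|<T$, the crossed-channel poles of $Y$ have ${\rm Re}\,s$ and $|{\rm Im}\,s|$ bounded above. For large $\Lambda$ they therefore lie to the left of $\cal C$. In each term of $Y$ the invariant of the channel without poles is $\tau$ or $\tau+\Delta^2/s$. By (R2), $y_r$ is thus holomorphic in $|\tau|<T$.

For $\tau$ near zero, (R1) allows the first contour to be expanded to infinity and the second to be closed on the right. Both pick up exactly the poles at $s=M^2>\Lambda$, with the same orientation. By Eq. 16, $d_r\pm y_r$ is a uniform limit of polynomials in $\tau$ of degree at most $L$, and so is itself a polynomial. Consequently *$d_r$ continues holomorphically from $\tau=0$ to all of $|\tau|<T$.*

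The continuation can also be computed directly. At a crossed-channel mass $m_c$, write

$$U\simeq\frac{\sum_j\sigma_{c,j}\,s^j}{m_c^2-t},\qquad V\simeq\frac{\sum_j\rho_{c,j}\,s^j}{m_c^2-u},$$

where both sums are finite. For large $\Lambda$, the discs $|\tau-m_c^2|\le\Delta^2/\Lambda$ in $|\tau|<T$ are disjoint and exclude the origin. The integral $d_r$ is holomorphic outside them. Just outside one of these discs, expand

$$\frac1{m_c^2-\tau-\Delta^2/s}=\sum_{j\ge0}\frac{\Delta^{2j}\,s^{-j}}{(m_c^2-\tau)^{j+1}}$$

and integrate over $s$. Up to a function holomorphic throughout the disc, this gives

$$d_r(\tau)=\frac{\sigma_{c,r}}{m_c^2-\tau}-\sum_{j\ge0}\frac{\rho_{c,r+j}\,\Delta^{2j}}{(m_c^2-\tau)^{j+1}} . \tag{17}$$

This finite singular part must vanish. Since $\Delta\ne0$ and $T$ is arbitrary, for every $c$

$$\rho_{c,j}=0\quad(j\ge2),\qquad\sigma_{c,r}=\rho_{c,r}\quad(r\ge1). \tag{18}$$

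By the symmetry of $V$, its $s$-channel residues are now at most linear in $u$. Hence $\partial_u^2V$ is entire in $s$. By (R1) and Liouville's theorem it is independent of $s$, first for $u$ near zero and then everywhere. This gives $\rho_{c,1}=0$, so $\sigma_{c,r}=0$ for all $r\ge1$ by Eq. 18.

It follows that $\partial_sU$ is entire in $t$, and by (R1) it is independent of $t$. The $s$-channel residues of $U$ are therefore constants. But the degree of each residue is the largest spin coupling to $ab$ at that mass, because the leading coefficients of the $R_H$ are positive and cannot cancel. So only $J=0$ mesons couple to $ab$. This contradicts the hypothesis of the third result, and proves Eq. 14.

## References

1. P. R. Page, hep-ph/0303170.
2. G. 't Hooft, Nucl. Phys. B72 (1974) 461; E. Witten, Nucl. Phys. B160 (1979) 57.
3. T. D. Cohen, Phys. Lett. B427 (1998) 348, hep-ph/9801316.
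4. F. Iddir et al., Phys. Lett. B207 (1988) 325; H. J. Lipkin, Phys. Lett. B219 (1989) 99.
5. P. R. Page, hep-ph/9608487.
6. P. R. Page, hep-ph/9911301.
7. I. V. Anikin, B. Pire, L. Szymanowski, O. V. Teryaev and S. Wallon, Phys. Rev. D71 (2005) 034021.
8. Q.-T. Song, O. V. Teryaev and S. Yoshida, arXiv:2503.11316.
9. A. V. Efremov and A. V. Radyushkin, Phys. Lett. B94 (1980) 245; G. P. Lepage and S. J. Brodsky, Phys. Rev. D22 (1980) 2157.
10. C. Vogt, hep-ph/0101059; P. Hoodbhoy, X. Ji and F. Yuan, hep-ph/0309085.
11. D. Z. Freedman and J.-M. Wang, Phys. Rev. 153 (1967) 1596.
12. J. Albert and L. Rastelli, arXiv:2203.11950.
13. B.-L. Li, L. Chang, F. Gao, C. D. Roberts, S. M. Schmidt and H.-S. Zong, arXiv:1604.07415.
14. Particle Data Group, S. Navas et al., Phys. Rev. D110 (2024) 030001.
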